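\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Entropic Force, Quantum Coherence}\\
\textbf{and Sharp Uncertainty Relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum uncertainty of an entropic force has been either postulated or computed in particular models. We derive bounds on it that hold for any thermal quantum screen, at any coupling and without a Markov approximation. If a medium of heat capacity $C$ gives an interferometer the entropic phase $\Theta=\tau T\Delta S/\hbar$ in the time $\tau$, then the visibility is at most $2\exp(-\kappa k_B\Theta^2/2C)$, where $\kappa=1-9(k_B\Theta/C)^{2/3}$. An infinite reservoir connected to the screen through $\nu$ channels for a time $t$ adds only $\nu k_B(1+\pi k_BTt/\hbar)/6$ to $C$. It follows that an entropic force $F_S$ averaged over a long time $\tau$ obeys $\tau\,\delta F^2\geq 6\hbar F_S^2/\pi\nu k_BT$. The constants $1/2$ and $6/\pi$ are optimal. We apply these relations to the entropic laws of inertia and gravity in Newtonian mechanics and in special and general relativity.
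\end{abstract}

\section{Introduction}

Verlinde has proposed that inertia and gravity are the thermodynamic response of microscopic degrees of freedom that live on holographic screens \cite{Verlinde}. A screen associated with the acceleration $a$ is given the Unruh temperature \cite{Unruh}
\begin{equation}
T=\frac{\hbar a}{2\pi k_Bc}. \label{unruh}
\end{equation}
When a particle of mass $m$ moves toward it by $\Delta x$, its entropy is assumed to grow by
\begin{equation}
\Delta S=2\pi k_B\frac{\Delta x}{l_c},\qquad l_c=\frac{\hbar}{mc}. \label{postulate}
\end{equation}
The relation $F\Delta x=T\Delta S$ then gives $F=ma$, from which $\hbar$ has dropped out. Santos and Vancea asked what quantum uncertainty is left in this law \cite{SV}. By postulating an expression for the uncertainty of the entropy, they obtained
\begin{equation}
\delta F\,\delta x^2\geq\frac{\hbar p}{m}\left(\frac{\hbar a}{mc^3}-1\right) \label{SV}
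\end{equation}
and its relativistic counterparts. As they point out, their criteria allow other postulates with other outcomes. Also, $\delta F$ in (\ref{SV}) is a shift of the force, of either sign, so the relation does not show that the force fluctuates.

The question has since been approached in several ways. Corrections from generalized uncertainty principles were studied in \cite{Ghosh,ChenWang,MV}, and thermal fluctuations of the force in Euclidean gravity in \cite{Zhao}. It was argued in \cite{Kobakhidze}, and disputed in \cite{Chaichian}, that entropic gravity conflicts with the quantum behaviour of cold neutrons. A master equation for entropic gravity with arbitrarily weak decoherence was given in \cite{Schimmoller}. The closest work to ours is that of Carney, Karydas, Scharnhorst, Singh and Taylor \cite{Carney}, who built microscopic models of an entropic Newtonian force and computed their noise in the Born--Markov approximation. The noise depends on free parameters, and in some regimes the models cannot be told from graviton exchange. General lower bounds on the noise are known for time-local interactions that do not generate entanglement \cite{KafriTaylor,Fabiano}. They do not cover all entropic forces, since the non-local model of \cite{Carney} entangles for every value of its parameters \cite{Fabiano}.

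One may therefore ask how much noise and decoherence follow from the sole fact that a force is entropic. In this paper we answer this question with optimal constants. An entropic force depends on the temperature, so the particle that feels it is a thermometer. The known limit on thermometry \cite{Mandelbrot} then bounds the variance of the force. However, it constrains the interference only weakly, and it is empty when the screen is attached to an infinite heat bath. Our two main results, the inequality (\ref{main}) and the effective heat capacity (\ref{Ceff}), remove these two limitations. To our knowledge they are new. They need no postulate about the uncertainty of the entropy, and they hold whether or not the force entangles.

Section 2 contains the proofs, two models that attain the bounds and the application to Newton's laws. Section 3 treats special and general relativity. In the last section we compare the results with earlier work and discuss their range of validity.

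\section{Non-Relativistic Entropic Force and Quantum Coherence}

Let a quantum particle interact with a screen and with a measuring apparatus. We assume that the whole system obeys quantum mechanics and that the temperature enters only through the initial state
\begin{equation}
\rho_\beta=\frac{e^{-Q-\beta E}}{Z(\beta)},\qquad \beta=\frac{1}{k_BT},\qquad
\psi=\ln Z,\qquad C(\beta)=k_B\beta^2\psi''(\beta). \label{state}
\end{equation}
Here $E$ is the energy of the heated medium. The operator $Q$ describes whatever does not depend on $\beta$, including the states of the particle and of the apparatus (pure states are obtained as limits). For a medium in a Gibbs state, $C(\beta)$ is the usual heat capacity. We allow $[Q,E]\neq0$ in order to treat a reservoir later. The evolution is arbitrary, and all observables are taken in the Heisenberg picture. Only a window of temperatures is needed,
\begin{equation}
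|\beta-\beta_0|\leq d=\epsilon\beta_0,\qquad 0<\epsilon<1. \label{window}
\end{equation}

We start from two standard properties of the states (\ref{state}). For a bounded self-adjoint $O$ with standard deviation $\delta O$,
\begin{equation}
|\partial_\beta\langle O\rangle_\beta|\leq\sqrt{\psi''}\;\delta O. \label{P1}
\end{equation}
Moreover, $Z_O(\beta)=Z(\beta)\langle O\rangle_\beta$ is analytic in the strip $|\mathrm{Re}\,\beta-\beta_0|<d$, where
\begin{equation}
|Z_O(\beta)|\leq\|O\|\,Z(\mathrm{Re}\,\beta). \label{P2}
\end{equation}
To check them in finite dimension, let $p_i$ be the eigenvalues of $\rho_\beta$, write $\tilde X=X-\langle X\rangle$, and introduce the positive form
\[
(X,Y)=\sum_{i,j}\tilde X_{ij}\tilde Y_{ji}\int_0^1p_i^{\,s}p_j^{1-s}ds .
\]
Duhamel's formula gives $\partial_\beta\langle O\rangle=-(O,E)$ and $\psi''=(E,E)$. The integral is at most $(p_i+p_j)/2$, so $(O,O)\leq\delta O^2$, and (\ref{P1}) is the Schwarz inequality. For (\ref{P2}), put $B=Q+(\mathrm{Re}\,\beta)E$ and $y=\mathrm{Im}\,\beta$. The Lie product formula and H\"older's inequality give
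\[
\|e^{-B-iyE}\|_1=\lim_{j\to\infty}\|(e^{-B/j}e^{-iyE/j})^j\|_1\leq\lim_{j\to\infty}\|e^{-B/j}\|_j^j=\Tr e^{-B}.
\]
Both properties survive any limit in which the expectation values and $Z(\beta)/Z(\beta_0)$ converge for real $\beta$ in the window. Indeed, (\ref{P2}) is then a uniform bound, and Vitali's theorem gives convergence in the strip together with all derivatives. In particular, they hold for unbounded $Q+\beta E$ with a common form domain and finite $Z$, by projection on increasing finite-dimensional subspaces that span a form core.

Let $F$ and $\delta F$ be the mean and the standard deviation of the force on the particle, averaged over a time $\tau$. We define the entropic part of the force by $F_S=T\partial_TF$. At equilibrium, with the free energy $\mathcal{A}(x,T)$, one has $F=-\partial_x\mathcal{A}$ and $S=-\partial_T\mathcal{A}$, so that $F_S=T\partial_xS$ as usual. The relation (\ref{P1}) reads
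\begin{equation}
\delta F\geq|F_S|\sqrt{\frac{k_B}{C(\beta)}}. \label{force}
\end{equation}
If the force is unbounded and $\delta F$ is continuous in $\beta$, one clips its spectrum, which does not increase the variance, integrates (\ref{P1}) over $\beta$ and removes the cutoff. For a finite medium, (\ref{force}) is an instance of known inequalities \cite{Mandelbrot,Mazur}.

Now send the particle through an interferometer with the paths $|1\rangle$ and $|2\rangle$. The visibility $V\geq0$ and the phase $\theta$ are defined by
\begin{equation}
\langle O_\alpha\rangle_\beta=V(\beta)\cos[\theta(\beta)+\alpha], \label{fringe}
\end{equation}
where $O_\alpha$ is the operator $e^{i\alpha}|1\rangle\langle2|+e^{-i\alpha}|2\rangle\langle1|$ at the final time. We use only $\|O_\alpha\|\leq1$, so the recoil of the particle, echo pulses, feedback and error correction are all allowed. The entropic part of the phase is $\theta_S=T\partial_T\theta$. To say that the entropic force acts on a matter wave as a potential means that two paths held apart for the time $\tau$ acquire the phase $\theta=-\tau\Delta\mathcal{A}/\hbar$. In that case
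\begin{equation}
\theta_S=\frac{\tau\,T\Delta S}{\hbar}. \label{phase}
\end{equation}
For Verlinde's force this is $ma\Delta x\,\tau/\hbar$, the phase that the theory must reproduce to agree with matter-wave interferometry.

Applied to $O_\alpha$, the relation (\ref{P1}) gives only the power law $V\leq\sqrt{\psi''}/|\partial_\beta\theta|$. At a single temperature this power cannot be improved. For example, let $E$ be Gaussian and let the second path act on the medium with the unitary operator $\cos\xi+i\sin\xi\,\sgn(E-\langle E\rangle_{\beta_0})$. Then $V=\cos\xi$ and $|\partial_\beta\theta|=\sqrt{2\psi''/\pi}\,\tan\xi$ at $\beta_0$. A law of force, however, holds over a range of temperatures, and this makes the bound exponential. Our first result is the following.

\emph{Suppose that on the window (\ref{window}) one has $\psi''\leq\sigma^2$, and $|\partial_\beta\theta|\geq q>0$ wherever $V\neq0$. Then}
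\begin{equation}
V(\beta_0)\leq2\exp\left[-\frac{q^2}{2\sigma^2}\,(1-2r^2)\right],\qquad r=\frac{q}{\sigma^2d}. \label{main}
\end{equation}
\emph{If $r\geq1/2$, one also has $V(\beta_0)\leq2e^{-qd/8}$.}

The idea of the proof is that the fringe (\ref{fringe}) has many zeros as a function of $\beta$, and that a bounded analytic function with many zeros is small. We may assume $V(\beta_0)>0$, and $r\leq1$, since otherwise (\ref{main}) is trivial. For $z=u+iy$ with $|u|<d$, define
\begin{equation}
h_\alpha(z)=Z_{O_\alpha}(\beta_0+z)\exp\left[-\psi(\beta_0)-\psi'(\beta_0)z-\tfrac12\sigma^2z^2\right].
\end{equation}
Taylor's formula gives $\psi(\beta_0+u)-\psi(\beta_0)-\psi'(\beta_0)u\leq\sigma^2u^2/2$. Together with (\ref{P2}) and (\ref{fringe}), this implies
\begin{equation}
|h_\alpha(u+iy)|\leq e^{\sigma^2y^2/2},\qquad h_\alpha(0)=V(\beta_0)\cos[\theta(\beta_0)+\alpha]. \label{hbound}
\end{equation}
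Next, for $0<\lambda\leq\pi/4$, we map the unit disc onto a lens around the window by
\begin{equation}
z(\zeta)=d\tanh w,\qquad w=\frac{4\lambda}{\pi}\artanh\zeta .
\end{equation}
Here $w=w_1+iw_2$ has $|w_2|<\lambda\leq\pi/4$. Therefore $|z|<d$ and
\[
|y|=\frac{d\,|\sin2w_2|}{\cosh2w_1+\cos2w_2}\leq d\tan\lambda .
\]
A real point $u$ is the image of a point with $|\zeta|=e^{-\mathcal{G}(u)}$, where
\begin{equation}
\mathcal{G}(u)=-\ln\tanh\left(\frac{\pi}{4\lambda}\artanh\frac{|u|}{d}\right)>0 .
\end{equation}
By Jensen's formula, if a function is analytic in the unit disc and bounded there by $K$, its modulus at the origin is at most $K\prod_j|\zeta_j|$, for any set of its zeros $\zeta_j$. We apply this to $h_\alpha(z(\zeta))$ and keep the real zeros $u_j$ at which $\theta+\alpha\in\pi/2+\pi\mathbb{Z}$. The result is
\begin{equation}
\ln V(\beta_0)+\ln|\cos[\theta(\beta_0)+\alpha]|\leq\tfrac12\sigma^2d^2\tan^2\lambda-\sum_j\mathcal{G}(u_j). \label{jensen}
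\end{equation}
We now average over $\alpha\in[0,\pi)$, as in the proof of Cartan's identity \cite{Hayman}. The average of $\ln|\cos|$ is $-\ln2$. The zeros of $V$ are isolated because $Ve^{i\theta}$ is analytic, and between them $\theta$ is smooth and strictly monotonic. By changing the variable from $\alpha$ to $u$ on each such interval, we obtain
\begin{equation}
\ln\frac{2}{V(\beta_0)}\geq\frac1\pi\int_{-d}^{d}\mathcal{G}(u)\,|\theta'(\beta_0+u)|\,du-\tfrac12\sigma^2d^2\tan^2\lambda . \label{master}
\end{equation}
The series $-\ln\tanh v=2\sum_{j\ \mathrm{odd}}e^{-2jv}/j$ shows that the integrals of $-\ln\tanh v$ and $-v^2\ln\tanh v$ over $v>0$ are $\pi^2/8$ and $\pi^4/192$. With $u=d\tanh w$ and $\cosh^{-2}w\geq1-w^2$, it follows that
\begin{equation}
\frac1\pi\int_{-d}^{d}\mathcal{G}\,du\geq-\frac{2d}{\pi}\int_0^\infty(1-w^2)\ln\tanh\frac{\pi w}{4\lambda}\,dw=d\left(\lambda-\frac23\lambda^3\right).
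\end{equation}
Choose $\lambda=\arctan r$. Since $r-r^3/3\leq\lambda\leq r$, the last expression is at least $d(r-r^3)$, and (\ref{master}) becomes
\[
\ln\frac{2}{V(\beta_0)}\geq qd\,(r-r^3)-\tfrac12\sigma^2d^2r^2=\frac{q^2}{2\sigma^2}(1-2r^2).
\]
This is (\ref{main}). For any $r\geq1/2$, the hypotheses remain true when $\sigma^2$ is increased to $2q/d$. Then (\ref{main}) with $r=1/2$ gives the second assertion, which completes the proof.

To put (\ref{main}) in thermodynamic form, let $\Theta$ and $C$ be positive constants with $\eta=k_B\Theta/C<1/27$. Take $\epsilon=\eta^{2/3}$ and suppose that on the window
\begin{equation}
|\theta_S|\geq\Theta\,\frac{\beta_0}{\beta},\qquad \psi''\leq\frac{C}{k_B\beta_0^2(1-\epsilon)^3}. \label{hyp}
\end{equation}
The first condition follows from (\ref{postulate}) and (\ref{phase}), with $\Theta=|\theta_S(\beta_0)|$. The second one holds, in particular, if the heat capacity does not exceed $C$. We can take $q=\Theta/[\beta_0(1+\epsilon)^2]$, so that $r^2\leq\eta^2/\epsilon^2=\epsilon$. Since $(1-\epsilon)^3(1+\epsilon)^{-4}(1-2\epsilon)\geq1-9\epsilon$, we find at $\beta_0$
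\begin{equation}
V\leq2\exp\left(-\kappa\,\frac{k_B\Theta^2}{2C}\right),\qquad\kappa=1-9\eta^{2/3}. \label{vis}
\end{equation}
For $\kappa=1$, the exponent is the one that a classical Gaussian fluctuation $\delta T/T=\sqrt{k_B/C}$ would produce. Thus, for small $\eta$, no quantum dynamics can improve on that exponent while keeping the entropic phase.

The bounds (\ref{force}) and (\ref{vis}) are attained by a screen that satisfies Verlinde's postulate. Take $n$ oscillators with
\begin{equation}
H(x)=e^{-x/\ell}\,\hbar\omega\sum_{j=1}^na_j^\dagger a_j,\qquad\ell=\frac{n\,l_c}{2\pi},
\end{equation}
in the limit $\beta\hbar\omega\to0$. Then $Z\propto(e^{x/\ell}/\beta)^n$, which gives $C=nk_B$ and the relation (\ref{postulate}). The force operator is $H/\ell$, so $F=F_S=nk_BT/\ell$ and $\delta F=F/\sqrt n$. This is equality in (\ref{force}). Next, start from the Gibbs state of $H(0)$ and hold the two paths at $0$ and $\Delta x$. With $\mu=\tau(1-e^{-\Delta x/\ell})/\hbar\beta$, one has
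\begin{equation}
Ve^{i\theta}=\left\langle e^{iH(0)\tau/\hbar}e^{-iH(\Delta x)\tau/\hbar}\right\rangle=(1-i\mu)^{-n}.
\end{equation}
Hence $\theta_S=n\mu/(1+\mu^2)$ and $-\ln V=(\theta_S^2/2n)[1+O(\mu^2)]$. The limit $\mu\to0$ with $n\mu^2\to\infty$ shows that the coefficient $1/2$ in the exponent of (\ref{vis}) cannot be increased.

An isothermal force needs a heat reservoir, and one might expect an infinite reservoir to remove these bounds by making $C$ infinite. We now show that it does not. We describe the reservoir by $\nu$ infinite one-dimensional channels of massless bosons or Dirac fermions. The incoming radiation is then a chiral conformal field of central charge $\nu$, and an infinite channel is understood as the limit of a long ring. We label its points by their time of arrival $s$ at the screen and denote the energy current by $J(s)$. The screen and the reservoir start in their own Gibbs states at the same temperature. They interact at the point of contact, with any strength, during $0\leq s\leq t$. The time $t$ includes any period allowed for equilibration. Our second result is the following.

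\emph{If the heat capacity of the screen is at most $C_0$ on the window, then (\ref{force}) and (\ref{vis}) hold at $T=1/k_B\beta_0$ with the heat capacity replaced by}
\begin{equation}
C=C_0+\frac{\nu k_B}{6}\left(1+\frac{\pi k_BT\,t}{\hbar}\right). \label{Ceff}
\end{equation}

To prove it, note that by causality the final observables involve the incoming field only on $[0,t]$. It is therefore enough to heat this part of the reservoir, which we do with a local temperature in the sense of Luttinger \cite{Luttinger}. Let $0\leq\chi\leq1$ be smooth, of compact support and equal to one in a neighbourhood of $[0,t]$. On a ring of period $L$, consider the state proportional to
\begin{equation}
\exp\left[-\int b(s)J(s)\,ds\right],\qquad b=\beta_0+(\beta-\beta_0)\chi . \label{local}
\end{equation}
It has the form (\ref{state}) with $E=\int\chi J\,ds$.

We use two known facts. First, a diffeomorphism $f$ of the ring acts locally on the observables, through a unitary operator $U_f$ such that
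\begin{equation}
U_fJ(s)U_f^{-1}=f'(s)^2J(f(s))-\frac{\nu\hbar}{24\pi}\{f,s\},
\end{equation}
where $\{f,s\}=(\ln f')''-\frac12[(\ln f')']^2$ (see Section 3.1 of \cite{GLM}). Second, for $H=\int J\,ds$, one has $\ln\Tr e^{-\beta H}=\Phi(L/\hbar\beta)$, where $\Phi'\to\pi\nu/12$ at large argument. This is the one-dimensional Stefan--Boltzmann law $\langle J\rangle=\pi\nu/12\hbar\beta^2$ \cite{Pendry,Cardy}.

Following Gaw\c{e}dzki, Langmann and Moosavi \cite{GLM}, we flatten the profile by choosing $f'=\bar b/b$, with $L/\bar b=\int ds/b$. An integration by parts gives $\int b\{f,s\}\,ds=\frac12\int b'^2/b\;ds$, and therefore
\begin{equation}
U_f\left(\int bJ\,ds\right)U_f^{-1}=\bar bH-\frac{\nu\hbar}{48\pi}\int\frac{b'^2}{b}\,ds. \label{flat}
\end{equation}
On $[0,t]$ the map $f$ is a dilation by $\bar b/\beta$. By scale invariance, the state (\ref{local}) coincides there with the uniform Gibbs state at $\beta$ on a ring of period $L\beta/\bar b$. Hence, when $L\to\infty$, it gives exactly the same $F$, $\delta F$, $V$ and $\theta$ as the uniformly heated reservoir, for every $\beta$ in the window. Its partition function, on the other hand, changes with $\beta$ only by a finite factor. Indeed, $L/\bar b-L/\beta_0$ does not depend on $L$, so (\ref{flat}) gives in the limit
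\begin{equation}
\psi_R(\beta)-\psi_R(\beta_0)=\frac{\pi\nu}{12\hbar}\int\left(\frac1b-\frac1{\beta_0}\right)ds+\frac{\nu\hbar}{48\pi}\int\frac{b'^2}{b}\,ds .
\end{equation}
Since $\partial_\beta^2(1/b)=2\chi^2/b^3$ and $\partial_\beta^2(b'^2/b)=2\beta_0^2\chi'^2/b^3$, we obtain
\begin{equation}
\psi_R''=\frac{\pi\nu}{6\hbar}\int\frac{\chi^2+s_0^2\chi'^2}{b^3}\,ds,\qquad s_0=\frac{\hbar\beta_0}{2\pi}.
\end{equation}
Finally, let $\chi$ and $\chi'$ approach, in the mean square, the profile that equals $e^{s/s_0}$ for $s<0$ and $e^{-(s-t)/s_0}$ for $s>t$, and its derivative. The integral of the numerator tends to $t+2s_0$. As $b\geq\beta_0(1-\epsilon)$,
\begin{equation}
\psi_R''\leq\frac{\nu}{6}\left(1+\frac{\pi t}{\hbar\beta_0}\right)\frac{1}{\beta_0^2(1-\epsilon)^3},
\end{equation}
and at $\beta=\beta_0$ the factor $(1-\epsilon)^{-3}$ is absent. The properties (\ref{P1}) and (\ref{P2}) survive both limits. After adding the contribution of the screen, we have $C(\beta_0)\leq C$ and the second condition in (\ref{hyp}), with $C$ given by (\ref{Ceff}). This completes the proof.

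The coefficient of $t$ in (\ref{Ceff}) is $\nu$ times the quantum of thermal conductance $\pi k_B^2T/6\hbar$ \cite{Pendry}. When $\tau\to\infty$ at fixed $t-\tau$, the screen drops out and (\ref{force}) becomes
\begin{equation}
\liminf_{\tau\to\infty}\;\tau\,\delta F^2\geq\frac{6\hbar F_S^2}{\pi\nu k_BT}. \label{diffusion}
\end{equation}
The left-hand side is the rate at which the variance of the transferred momentum grows. In the same limit, (\ref{phase}) and (\ref{vis}) bound the decoherence rate $\Gamma=\liminf(-\tau^{-1}\ln V)$. For $\Delta S$ independent of $T$,
\begin{equation}
\Gamma\geq\kappa\,\frac{3}{\pi\nu}\,\frac{k_BT}{\hbar}\left(\frac{\Delta S}{k_B}\right)^2,\qquad\eta=\frac{6|\Delta S|}{\pi\nu k_B}. \label{rate}
\end{equation}
The entropy difference need only be small compared with $\nu k_B$, and may be much larger than $k_B$.

The constant in (\ref{diffusion}) is attained by a mirror that reflects all the channels. The force on it is $2J/c$, so $F_S=\pi\nu/3\hbar c\beta^2$. The zero-frequency noise of $J$ is the energy variance per unit $L$, namely $-\partial_\beta\langle J\rangle=\pi\nu/6\hbar\beta^3$. For a time average with smooth edges, $\tau\,\delta F^2$ thus tends to $2\pi\nu/3\hbar c^2\beta^3$, which equals the right-hand side of (\ref{diffusion}).

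We can now return to the law of inertia. With (\ref{unruh}) and (\ref{postulate}), the relations (\ref{diffusion}) and (\ref{rate}) take the form
\begin{equation}
\liminf_{\tau\to\infty}\;\tau\,\delta F^2\geq\frac{12}{\nu}\,m^2ac,\qquad
\Gamma\geq\kappa\,\frac{6}{\nu}\,\frac{a}{c}\left(\frac{\Delta x}{l_c}\right)^2. \label{inertia}
\end{equation}
For gravity, Verlinde takes a spherical screen of radius $R$ around the mass $M$, with $N$ bits in equipartition \cite{Verlinde},
\begin{equation}
N=\frac{4\pi R^2}{l_P^2},\qquad l_P^2=\frac{G\hbar}{c^3},\qquad Mc^2=\frac12Nk_BT. \label{screen}
\end{equation}
Then $C_0=Nk_B/2$, the temperature is (\ref{unruh}) with $a=g=GM/R^2$, and $F_S=mg$. For a canonical screen without a reservoir, (\ref{force}) and (\ref{vis}) give
\begin{equation}
\delta F\geq\frac{GMm}{R^2}\,\frac{l_P}{\sqrt{2\pi}\,R},\qquad V\leq2e^{-\kappa\Theta^2/N},\qquad\Theta=\frac{mg\Delta x\,\tau}{\hbar}.
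\end{equation}
With a reservoir, (\ref{Ceff}) reads $C/k_B=N/2+\nu/6+\nu gt/12c$. If we make the further holographic assumption that there is at most one channel per bit, $\nu\leq N$, we may take $C=Nk_B(8+gt/c)/12$. Then
\begin{equation}
\delta F\geq\frac{GMm}{R^2}\,\frac{l_P}{R}\sqrt{\frac{3}{\pi(8+gt/c)}},\qquad
V\leq2\exp\left[-\frac{6\kappa\,\Theta^2}{N(8+gt/c)}\right]. \label{gravity}
\end{equation}
These relations contain no adjustable parameter. At long times the first one reduces to
\begin{equation}
\liminf_{\tau\to\infty}\;\tau\left(\frac{\delta F}{F}\right)^2\geq\frac{3}{\pi}\,\frac{\hbar}{Mc^2}. \label{compton}
\end{equation}
The minimal relative noise of an entropic gravitational force is thus set by the Compton time of its source.

\section{Relativistic Entropic Force and Quantum Coherence}

The proofs of (\ref{main}) and (\ref{Ceff}) make no use of the equation of motion of the particle, so they hold in the relativistic case as well. It remains to identify the entropic phase that the theory has to reproduce.

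In special relativity, we place the screen at $x=0$ in the uniformly accelerated frame
\begin{equation}
ds^2=-\left(1+\frac{ax}{c^2}\right)^2c^2dt^2+d\mathbf{x}^2 .
\end{equation}
Let the two paths be guided along fixed curves $\mathbf{x}(t)$, with any phase due to the guides independent of $T$. We write $\oint$ for the difference of the integrals along them. The relativistic law of inertia assigns to the paths the phase
\begin{equation}
\theta=-\frac{mc^2}{\hbar}\oint\sqrt{\left(1+\frac{ax}{c^2}\right)^2-\frac{\dot{\mathbf{x}}^2}{c^2}}\;dt. \label{srphase}
\end{equation}
Suppose that a screen reproduces (\ref{srphase}) on the window, with $a$ determined by its temperature through (\ref{unruh}). Then $T\partial_T=a\partial_a$, and
\begin{equation}
\theta_S=-\frac{ma}{\hbar}\oint\gamma x\,dt=-\frac{T}{\hbar}\oint2\pi k_B\frac{\gamma x}{l_c}\,dt,
\end{equation}
where $\gamma$ is the Lorentz factor relative to the local static observer. The entropy that controls the loss of coherence is therefore (\ref{postulate}) with the rest energy replaced by $\gamma mc^2$, and no further postulate is needed to fix this factor. The first condition in (\ref{hyp}) holds with $\Theta=(ma/\hbar)\min|\oint\gamma x\,dt|$, where $a$ is taken at $\beta_0$ and the minimum is over the window. Hence
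\begin{equation}
V\leq2\exp\left[-\kappa\,\frac{k_Bm^2a^2}{2\hbar^2C}\,\min\left(\oint\gamma x\,dt\right)^2\right].
\end{equation}
For slow paths at constant separation, this is the result of Section 2.

In general relativity, consider a static, spherically symmetric background with the redshift factor $e^{\phi/c^2}$, and a spherical screen with the unit normal $N^a$. The times $t$ and $\tau$ are now Killing times, $E$ is the Killing energy, and $T$ is measured at infinity. The product $Tt$ in (\ref{Ceff}) is the same for all static observers, because the redshift of the local temperature cancels that of the proper time. Verlinde's postulates are \cite{Verlinde}
\begin{equation}
T=\frac{\hbar}{2\pi k_Bc}\,e^{\phi/c^2}N^a\nabla_a\phi,\qquad\nabla_aS=-\frac{2\pi k_B}{l_c}N_a .
\end{equation}
The force measured at infinity, $T\nabla_aS=-me^{\phi/c^2}\nabla_a\phi$, is purely entropic. By (\ref{force}), its normal component obeys
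\begin{equation}
\delta F\geq m\,e^{\phi/c^2}\,|N^a\nabla_a\phi|\,\sqrt{\frac{k_B}{C}}. \label{grforce}
\end{equation}
Two static paths at a small proper distance $\Delta x$ along $N^a$ differ in proper time by $\Delta\mathcal{T}=\tau\Delta x\,e^{\phi/c^2}N^a\nabla_a\phi/c^2$, to first order in $\Delta x$. The entropic phase (\ref{phase}) then has the magnitude $mc^2\Delta\mathcal{T}/\hbar$, as general relativity requires, and (\ref{vis}) becomes
\begin{equation}
V\leq2\exp\left[-\kappa\,\frac{k_B}{2C}\left(\frac{c\,\Delta\mathcal{T}}{l_c}\right)^2\right]. \label{grvis}
\end{equation}
Thus, if the gravitational time dilation is entropic, the interference is lost once $\Delta\mathcal{T}$ is much larger than $\sqrt{C/k_B}$ Compton times of the particle. In the Schwarzschild geometry, $e^{\phi/c^2}N^a\nabla_a\phi=GM/R^2$ exactly, with $R$ the areal radius, and (\ref{screen}) holds with the Komar mass. Consequently, (\ref{gravity}) and (\ref{compton}) keep their form for every screen outside the horizon.

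\section{Conclusions and Discussions}

We have shown that an entropic force has a minimal uncertainty and causes a minimal decoherence, both fixed by the heat capacity that takes part in the experiment. The relations (\ref{inertia}), (\ref{gravity}) and (\ref{grforce}) answer the question raised in \cite{SV} with bounds on a true standard deviation, derived from quantum statistical mechanics. They replace (\ref{SV}) and do not reproduce it. The bound (\ref{main}) on the visibility has no counterpart there, and it is not perturbative in the coupling or in the separation of the paths.

The results also show what the noiseless limits of \cite{Schimmoller,Carney} require. In a thermal realization of the kind considered here, at given $T$, $\Delta S$ and duration, the noise can vanish only if the heat capacity of the screen or the number of channels diverges. Strong coupling, memory effects and quantum control cannot achieve it. For non-entangling gravity, the thresholds of \cite{KafriTaylor,Fabiano} are of first order in $G$ and are numerically much stronger than (\ref{gravity}). Our bounds apply also to the entangling and non-Markovian theories which those thresholds leave free.

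Outside gravity, the relation (\ref{diffusion}) is a thermal analogue of the bound on the dissipation of a charge pump in terms of the resistance quantum \cite{Avron}. A related cost, governed by the time $\hbar/k_BT$, was found for the erasure of a bit in a particular strongly coupled model \cite{Rolandi}. Bounds on the rate of thermometry are known for Markovian baths with a given coupling \cite{Sekatski}. In contrast, (\ref{Ceff}) does not depend on the coupling and holds at finite times.

The numerical size of the effect depends on the screen. For the Earth, $N\approx2\times10^{84}$, and (\ref{gravity}) requires only $\delta F/F\gtrsim10^{-42}$ on laboratory time scales. Since the oscillator screen attains the bounds, the postulate (\ref{postulate}) and equipartition alone do not imply an observable loss of visibility, even when $\Delta S\gg k_B$. This bears on the dispute in \cite{Kobakhidze,Chaichian}. Small screens, on the other hand, are excluded. For $\Theta=10^6$ and $C=10^{11}k_B$, the relation (\ref{vis}) gives $V<0.02$, while atomic gravimeters show clear fringes at gravitational phases above $10^6$ \cite{Peters}.

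The hypotheses should be kept in mind. The initial state is thermal, so an isolated screen of sharply defined energy is not covered. The bounds are empty for a force that does not change when the medium is heated at fixed dynamics. The inequality (\ref{main}) concerns the actual phase of the interferometer, and its applications assume that this phase follows the entropic law on a narrow window. The condition $\nu\leq N$ is an additional assumption, used only in (\ref{gravity}) and (\ref{compton}). Finally, we have computed the effective heat capacity only for a reservoir made of one-dimensional channels. The inequality (\ref{main}) holds for a locally heated medium in any dimension, but the analogue of (\ref{Ceff}) for an interacting three-dimensional reservoir remains open.

\end{document}
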